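\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\X}{\mathcal X}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\E}{\mathcal E}
\newcommand{\D}{\mathcal D}
\newcommand{\cS}{\mathcal S}
\newcommand{\ls}{\lesssim}
\newcommand{\sz}[1]{|#1|_{\mathrm{atb}}}
\newcommand{\szm}[1]{|#1|_{\mathrm{mb}}}
\newcommand{\Ta}[1]{\widetilde H^{p,#1}_{\mathrm{atb}}}
\newcommand{\Tm}[1]{\widetilde H^{p,#1}_{\mathrm{mb}}}
\newcommand{\Ha}[1]{\widehat H^{p,#1}_{\mathrm{atb}}}
\newcommand{\Hm}[1]{\widehat H^{p,#1}_{\mathrm{mb}}}
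\newcommand{\K}{\widetilde K^{(\rho),p}}

\begin{document}

\title[Hardy spaces without the weakly doubling condition]
{Hardy spaces $H^p$ over non-homogeneous metric measure spaces
without the weakly doubling condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{42B30, 42B20, 42B35, 30L99}
\keywords{Non-homogeneous metric measure space, Hardy space, atomic block,
molecular block, Campanato space, Calder\'on--Zygmund operator}

\begin{abstract}
Let $(\X,d,\mu)$ be a geometrically doubling and upper doubling metric measure
space whose dominating function $\lambda$ has doubling constant $2^\nu$. Fu, Lin, Yang
and Yang introduced two atomic and two molecular Hardy spaces over $\X$ for $p<1$.
We prove, with no further assumption on $\mu$, that for $\nu/(\nu+1)\le p<1$ and
$1\le q<\infty$ all four are one space $H^{p,q}(\mu)$. This space is independent of the
auxiliary parameters $\rho,\gamma,\epsilon$, and its dual is a Campanato space. The
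lower bound on $p$ cannot be improved. For $\nu/(\nu+\delta)<p<1<q<\infty$, an
$L^2$-bounded Calder\'on--Zygmund operator of smoothness $\delta$ is bounded on
$H^{p,q}(\mu)$ if and only if $T^*1=0$. In contrast with the case $p=1$, the space
may depend on $q$. For an absolutely continuous measure on $\R^D$ and
$\lambda(x,r)=C_0r^n$, it is independent of $q>1$ exactly when $n=D$.
\end{abstract}

\maketitle

\section{Introduction}

For $0<p\le1$, the Hardy space $H^p(\R^D)$ is the usual replacement for $L^p(\R^D)$
in the theory of singular integrals; see \cite{FS}. Three facts account for much of its
usefulness. It can be assembled from atoms or from molecules, and the exponent $q$
measuring their size is immaterial. Its dual is BMO or a Campanato space. For $p$ close
to $1$, it is preserved by Calder\'on--Zygmund operators with $T^*1=0$. Coifman and
Weiss \cite{CW} developed the theory on spaces of homogeneous type, where the measure
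is doubling; see \cite{HHL} for its present state.

For measures on $\R^D$ satisfying only $\mu(B(x,r))\le C_0r^n$, Tolsa \cite{To}
constructed $H^1$ from atomic blocks and identified its dual. Chen, Meng and Yang
\cite{CMY} studied Calder\'on--Zygmund operators on this space, and Garc\'ia-Cuerva
and Gatto \cite{GG} studied them on Lipschitz spaces. Hyt\"onen \cite{Hy} then
introduced non-homogeneous metric measure spaces, which cover both the doubling and
the polynomial growth settings. For $p=1$, all three facts were established in this
generality in \cite{HYY,BD,FYY}.

The case $p<1$ was taken up by Fu, Lin, Yang and Yang \cite{FLYY}. They defined an
atomic space $\Ta q$ and a molecular space $\Tm q$ by completion, and a second pair
$\Ha q$, $\Hm q$ inside the dual of a Campanato space. Besides $p$ and $q$, these
involve parameters $\rho$, $\gamma$ and, for molecules, $\epsilon$. For the first pair they
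showed that Calder\'on--Zygmund operators with $T^*1=0$ map an atomic space into a
molecular space with different parameters. They left open whether these spaces agree,
whether they depend on $\rho,\gamma,q$, and what their dual is. For the second pair
they proved equality, independence of $\rho,\gamma$, and duality. This required their
\emph{$\rho$-weakly doubling condition}, which says that every ball has a doubling
dilate of comparable radius and fails for the Gauss measure. Boundedness of
Calder\'on--Zygmund operators on the second pair was left open. The two pairs were
identified only on $\R^D$ and, for $q\le2$, on reverse doubling spaces of homogeneous
type of infinite measure. See the introduction and Remarks 4.4, 7.4(iv), 7.10(i) and
10.11(ii) of \cite{FLYY}. These spaces have been used since, for instance in \cite{JL},
but we know of no progress on the questions just listed.

Our purpose is to decide which of the three facts survive for $p<1$ on an arbitrary
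non-homogeneous space. We prove the following.
\begin{enumerate}
\item[(a)] The weakly doubling condition can be dropped from the duality theorem and
from the equality $\Ha q=\Hm q$, for every $p\in(0,1)$ (Theorems \ref{t:dual} and
\ref{t:mol}).
\item[(b)] For $\nu/(\nu+1)\le p<1$ and $1\le q<\infty$, all four spaces coincide,
whatever $\rho,\gamma,\epsilon$ are (Theorem \ref{t:main}). This is our main theorem.
It is false on $\R^D$ for every smaller $p$.
\item[(c)] For $\nu/(\nu+\delta)<p<1<q<\infty$, a Calder\'on--Zygmund operator is bounded
on this space if and only if $T^*1=0$ (Theorem \ref{t:CZ}).
\item[(d)] Independence of $q$ is false in general, even under the weakly doubling
condition (Theorem \ref{t:dep}). It holds for $1<q\le\infty$ under a packing condition
on $\lambda$ (Theorem \ref{t:pack}). For absolutely continuous measures of polynomial
growth these two results give a complete answer (Corollary \ref{c:final}).
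\end{enumerate}
For $q=\infty$, we obtain the identification in (b) only under the packing condition.

The article is arranged as follows.

In Section \ref{s:pre} we prove the lemma that replaces the weakly doubling condition.
Near every ball there is a doubling ball which is no larger, carries at least comparable
mass, and is at bounded distance from it in the sense of the discrete coefficient.

In Section \ref{s:atom} we use these balls to cut a function into atomic blocks. Chains
of doubling balls were used for similar purposes in \cite{To} and
\cite[Proposition 8.2]{FLYY}.

Sections \ref{s:camp} and \ref{s:mol} treat duality and molecules. The John--Nirenberg
argument is that of \cite{To,Hy}. The summation by parts for molecules goes back to
\cite{CW} and is used in \cite[Theorem 7.9]{FLYY}.

Section \ref{s:main} contains the main theorem. Its core is that finite and infinite
decompositions give the same quasi-norm. Results of this type are in \cite{MSV,GLY} for
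doubling measures and, in the form of a boundedness criterion for $p=1$, in \cite{YY}.
They rest on duality or on maximal functions. We use operators of finite rank instead,
as is done for Lipschitz-free spaces; see \cite{LP,AA}.

Section \ref{s:CZ} deals with Calder\'on--Zygmund operators, splitting $Tb$ as in
\cite[Theorem 4.11]{FLYY}. Section \ref{s:q} deals with the exponent $q$. It borrows a
selection device from Tolsa's Calder\'on--Zygmund decomposition \cite{To}.

We close with some notation. Throughout, $0<p<1$ and $\alpha:=1/p-1$. Integrals and
the norms $\|\cdot\|_q$ are taken with respect to $\mu$, and $q'$ is the conjugate
exponent. A function is \emph{supported in} $E$ if it vanishes almost everywhere off $E$.
The constants in $\ls$, $\sim$ and ``boundedly many'' depend only on the space and
the fixed parameters. An open ball $B$ comes with a centre $c_B$ and a radius $r_B$,
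and $tB:=B(c_B,tr_B)$. An inclusion $B\subset S$ of balls is understood to include
$r_B\le2r_S$, as is the case under the conventions of \cite{FLYY}.

\section{Preliminaries}\label{s:pre}

This section fixes the setting and constructs the doubling balls used in the rest of
the article.

\begin{definition}
A metric space $(\X,d)$ with a non-zero Borel measure $\mu$ is a \emph{non-homogeneous
metric measure space} if every ball can be covered by $N_0$ balls of half its radius,
and there is $\lambda:\X\times(0,\infty)\to(0,\infty)$, non-decreasing in $r$, with
\begin{equation}\label{e:lam}
\mu(B(x,r))\le\lambda(x,r)\le C_\lambda\lambda(x,r/2),\qquad
\lambda(x,r)\le C_\lambda\lambda(y,r)\ \text{ if }d(x,y)\le r.
\end{equation}
We put $n_0:=\log_2N_0$ and $\nu:=\log_2C_\lambda$.
\end{definition}

The last inequality in \eqref{e:lam} can always be arranged \cite{HYY}, and is also
assumed in \cite{FLYY}. We fix such a space and write
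$$\lambda(B):=\lambda(c_B,r_B),\qquad
\theta(x,r):=\frac{\mu(B(x,r))}{\lambda(x,r)}\le1,\qquad \theta(B):=\theta(c_B,r_B).$$
Let $\D$ be the space of Lipschitz functions with bounded support. It is dense in $L^q$
for $q<\infty$. Call a ball $B$ \emph{doubling} if $\mu(16B)\le\beta_0\mu(B)$, where
$\beta_0:=2\cdot16^{\max\{\nu,n_0\}}$. We use the following \emph{differentiation
theorem} \cite[Lemma 3.3 and Corollary 3.6]{Hy}. Given $r>0$ and $g\in L^1_{\rm loc}$,
for almost every $x$ infinitely many of the balls $B(x,16^{-k}r)$, $k\ge1$, are
doubling, and the averages of $g$ over these tend to $g(x)$.

\begin{definition}
For $\rho>1$ and balls $Q\subset B$, the discrete coefficient of \cite{FLYY} is
$$\K_{Q,B}:=\Big\{1+\sum_{k=-\lfloor\log_\rho2\rfloor}^{N}\theta(\rho^kQ)^p\Big\}^{1/p},$$
where $N$ is the least integer with $\rho^Nr_Q\ge r_B$. For a ball $Q$ and $R>0$, put
$$\kappa(Q,R):=1+\int_{r_Q}^{\max\{R,r_Q\}}\theta(c_Q,u)^p\,\frac{du}u .$$
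For $A\ge1$, write $Q\prec_AP$ if $r_Q\le Ar_P$ and $d(c_Q,c_P)\le Ar_P$.
\end{definition}

\begin{lemma}\label{l:kappa}
{\rm(i)} $[\K_{Q,B}]^p\sim\kappa(Q,r_B)$ for $Q\subset B$.

{\rm(ii)} $\kappa(Q,R)\le1+\log^+(R/r_Q)$ and $\kappa(Q,AR)\le\kappa(Q,R)+\log A$.

{\rm(iii)} If $Q\prec_AP$, then $\lambda(Q)\ls\lambda(P)$ and
$\kappa(P,R)\ls\kappa(Q,R)\ls\kappa(Q,r_P)+\kappa(P,R)$.
\end{lemma}

\begin{proof}
Part (ii) follows from $\theta\le1$. By \eqref{e:lam}, $\theta(x,u)\ls\theta(y,v)$
whenever $u+d(x,y)\le v\ls u$. With $x=y$, this lets us compare the sum with the
integral, which gives (i). It also gives $\theta(c_Q,u)\ls\theta(c_P,2u)$ and
$\theta(c_P,u)\ls\theta(c_Q,2u)$ for $u\ge Ar_P$. Together with (ii) and
\eqref{e:lam}, this yields (iii).
\end{proof}

We use Lemma \ref{l:kappa} without further mention. Given $\rho$, put
$\tau:=\max\{\rho,10\}$.

\begin{lemma}\label{l:anchor}
For every ball $B$ with $\mu(B)>0$ there is a ball $D_B\subset3B$ with $r_{D_B}\le r_B$ and
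$$\mu(\tau D_B)\ls\mu(D_B),\qquad
\mu(D_B)\gtrsim\frac{r_B}{r_{D_B}}\,\mu(B),\qquad\kappa(D_B,r_B)\ls1 .$$
\end{lemma}

\begin{proof}
We use a rising sun argument. Let $B=B(x,r)$ and $A:=\max\{\nu,n_0\}+1$. For
$u\in[1,3]$, let $m(u):=\mu(\{y:d(x,y)\le ur\})$ and
$$g(u):=\Big(\frac{m(u)}{\lambda(x,4r)}\Big)^{1/A},\qquad
h(u):=\Big(\frac{\mu(B)}{m(u)}\Big)^{1/A}.$$
Both functions take values in $(0,1]$, and $g$ and $-h$ are non-decreasing and
right-continuous. So $g(u)-h(u)-2u$ attains its maximum on $[1,3]$ at some $u_0$.
Comparison with $u=1$ shows that $u_0<2$. By maximality,
\begin{equation}\label{e:sun}
g(u_0+v)\le g(u_0)+2v,\qquad h(u_0+v)\ge h(u_0)-2v\qquad(0\le v\le1).
\end{equation}
Put $s:=\frac14\max\{g(u_0),h(u_0)\}$. Depending on which term is larger, one of the
inequalities \eqref{e:sun} gives $m(u_0+s)\le2^Am(u_0)$.

Let $y_1,\dots,y_M$ be a maximal $(sr/\tau)$-separated subset of
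$\{y:d(x,y)\le u_0r\}$, and let $D_i:=B(y_i,sr/\tau)$. Then $M\ls s^{-n_0}$ and the
balls $\tau D_i$ have bounded overlap. Hence
$$\sum_{i}\Big[\mu(\tau D_i)+\frac{m(u_0)}M\Big]\ls m(u_0+s)\ls m(u_0)\le\sum_i\mu(D_i).$$
So some $D=D_i$ satisfies $\mu(\tau D)\ls\mu(D)$ and
$$\mu(D)\gtrsim s^{n_0}m(u_0)\gtrsim s^{-1}h(u_0)^Am(u_0)=s^{-1}\mu(B).$$
Finally, let $s\le v\le1$. By \eqref{e:sun},
$\mu(B(c_D,vr))\le m(u_0+v)\le(6v)^A\lambda(x,4r)$. Also
$\lambda(c_D,vr)\gtrsim v^\nu\lambda(x,4r)$. Thus $\theta(c_D,vr)\ls v$, and
$\kappa(D,r)\le1+\log\tau+C\int_0^1v^{p-1}\,dv$.
\end{proof}

We fix a choice of $D_B$ and put $\psi_B:=\chi_{D_B}/\mu(D_B)$. For $1\le q\le\infty$,
\begin{equation}\label{e:psi}
\int\psi_B=1,\qquad\|\psi_B\|_q\,\mu(\tau D_B)^{1/q'}\ls1,\qquad
\|\psi_B\|_q\ls\mu(B)^{-1/q'}.
\end{equation}

\section{Atomic Hardy Spaces $\Ta q$}\label{s:atom}

This section recalls the first atomic space of \cite{FLYY} and proves a decomposition
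lemma on which all later estimates rest. The parameters $\rho>1$ and $\gamma\ge1$ are
suppressed from the names of the spaces.

\begin{definition}\label{d:block}
Let $1\le q\le\infty$. A \emph{$q$-block} on a ball $B$ is a function
$b=\xi_1a_1+\xi_2a_2$ with $\int b=0$, where $\xi_j\in\mathbb C$, $a_j$ is supported in a
ball $Q_j\subset B$, and
$$\|a_j\|_q\le\mu(\rho Q_j)^{-1/q'}\lambda(B)^{-\alpha}\big[\K_{Q_j,B}\big]^{-\gamma}.$$
Its size is $\sz b:=|\xi_1|+|\xi_2|$. Consider the functions $f=\sum_ib_i$, where the
$b_i\in L^2$ are $q$-blocks, the series converges in $L^2$, and $\sum_i\sz{b_i}^p<\infty$.
Put $\|f\|_{\Ta q}^p:=\inf\sum_i\sz{b_i}^p$. The space $\Ta q$ is the completion of this class.
\end{definition}

Let $\F^q$ be the space of $L^q$ functions with bounded support and integral zero. Each
of them is a $q$-block. For $f\in\F^q$, put
$$N_q(f):=\inf\Big\{\sum_{i=1}^n\sz{b_i}^p:\ f=\sum_{i=1}^nb_i,\ n<\infty,\
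b_i\text{ are $q$-blocks}\Big\}.$$
For $a$ supported in $Q$ and $\sigma>1$, write
$$[a]_{Q,\sigma}:=\|a\|_q\,\mu(\sigma Q)^{1/q'}\ge\|a\|_1,\qquad[a]_Q:=[a]_{Q,2}.$$
After absorbing the coefficients, a $q$-block on $B$ takes the form $b=a_1+a_2$ with
\begin{equation}\label{e:block}
\lambda(B)^{1-p}\sum_{j}\kappa(Q_j,r_B)^\gamma[a_j]_{Q_j,\rho}^p\ls\sz b^p,\qquad
\|b\|_1\le\lambda(B)^{-\alpha}\sz b .
\end{equation}
By H\"older's inequality, $\|b\|_p\le\sz b$. So, for $f\in\F^q$ supported in a ball $B$,
\begin{equation}\label{e:triv}
\|f\|_p^p\le N_q(f)\le C_B\|f\|_q^p .
\end{equation}

\begin{lemma}\label{l:glue}
Let $\sigma>1$ and $A\ge1$. Let $a_1,\dots,a_n\in L^q$ be supported in balls
$Q_j\prec_AB$, with $\int\sum_ja_j=0$. Then, with a constant independent of $n$,
$$N_q\Big(\sum_ja_j\Big)\ls\lambda(B)^{1-p}\sum_j\kappa(Q_j,r_B)\,[a_j]_{Q_j,\sigma}^p .$$
The bound is achieved with $O(\sum_j\kappa(Q_j,r_B))$ blocks, each of $L^2$ norm
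$O(\max_j\|a_j\|_2)$.
\end{lemma}

\begin{proof}
Let $B^*:=2AB$, which contains every $Q_j$. Cover $Q_j$ by boundedly many balls $Q$
centred in $Q_j$, of radius $\min\{1,(\sigma-1)/\rho\}r_{Q_j}$. Then
$\rho Q\subset\sigma Q_j$ and $\kappa(Q,r_B)\sim\kappa(Q_j,r_B)$. Split $a_j$ into
restrictions $a$ supported in these balls, and put $m:=\int a$. The numbers $m$ add up
to zero, so it suffices to decompose each $a-m\psi_{B^*}$ with $a\neq0$.

Choose $r_Q=t_0<\dots<t_L=2Ar_B$ with $L\ls\kappa(Q,r_B)$ and
$\int_{t_l}^{t_{l+1}}\theta(c_Q,u)^p\,du/u\le1$. Put $P_l:=B(c_Q,t_l)$. Then
$$a-m\psi_{B^*}=(a-m\psi_{P_0})+\sum_{l<L}m(\psi_{P_l}-\psi_{P_{l+1}})
+m(\psi_{P_L}-\psi_{B^*}).$$
These terms are $q$-blocks on $3P_0$, $3P_{l+1}$ and $4B^*$, respectively. All their
coefficients $\K$ are bounded. For example,
$$\kappa(D_{P_l},3t_{l+1})\ls\kappa(D_{P_l},t_l)+\kappa(P_l,3t_{l+1})\ls1.$$
By \eqref{e:psi}, each term has size $\ls\lambda(B)^\alpha[a]_{Q,\rho}$. There are $L+2$
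terms, which proves the estimate. Since $a$ is supported in each $P_l$ and in $B^*$,
the last inequality in \eqref{e:psi} gives the $L^2$ bound.
\end{proof}

Applying the lemma to \eqref{e:block}, with $\sigma$ equal to the parameter $\rho$ of
the given block, we obtain the following.

\begin{proposition}\label{p:par}
Different choices of $\rho>1$ and $\gamma\ge1$ give equivalent functionals $N_q$ on $\F^q$.
\end{proposition}

When estimating $N_q$, we therefore take $\rho=2$ and $\gamma=1$ unless we say otherwise.

\section{Campanato Spaces $\E^{\alpha,s}$ and Duality}\label{s:camp}

This section defines the Campanato spaces and the second atomic space, and proves
that they are in duality. Here $p\in(0,1)$ is arbitrary.

\begin{definition}\label{d:camp}
Let $1\le s\le\infty$. A function $g\in L^s_{\rm loc}$ belongs to $\E^{\alpha,s}$ if there
are numbers $g_B$, indexed by the balls of positive measure, and a constant $C$ such that
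$$\|(g-g_B)\chi_B\|_s\le C\mu(\rho B)^{1/s}\lambda(B)^\alpha,\qquad
|g_B-g_S|\le C\lambda(S)^\alpha\big[\K_{B,S}\big]^\gamma\quad(B\subset S).$$
The norm, modulo constants, is the infimum of such $C$.
\end{definition}

\begin{remark}
Under the weakly doubling condition and for $s<\infty$, this is the Campanato space of
\cite{FLYY}, by Proposition 6.10 there. In general one cannot prescribe $g_B$ to be the
average of $g$ over the first doubling dilate of $B$, as in
\cite[Definition 6.5]{FLYY}. Take the Gauss measure on $\R$, $\lambda(x,r)=2r$ and
$\alpha\le1$. Then $g(x)=|x|^\alpha$ lies in $\E^{\alpha,\infty}$, with $g_B=g(c_B)$. Let
$B=B(x,L/x)$, where $L$ is a large constant and $x\to\infty$. Then $\mu(2B)\ls\mu(B)$,
but a dilate of $B$ is doubling only if its left endpoint lies below a fixed constant.
So the prescribed averages stay bounded, while $g\sim x^\alpha$ on $B$ and $\lambda(B)\to0$.
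\end{remark}

\begin{proposition}\label{p:pair}
For $1\le q\le\infty$ and $g\in L^{q'}_{\rm loc}$,
$$\|g\|_{\E^{\alpha,q'}}\sim\sup\Big\{\Big|\int fg\Big|:\ f\in\F^q,\ N_q(f)\le1\Big\}.$$
In particular, the spaces $\E^{\alpha,s}$ do not depend on $\rho$ and $\gamma$.
\end{proposition}

\begin{proof}
For a block as in Definition \ref{d:block},
$$\int bg=\sum_j\xi_j\Big[\int a_j(g-g_{Q_j})+(g_{Q_j}-g_B)\int a_j\Big].$$
So $|\int bg|\ls\sz b\|g\|_{\E^{\alpha,q'}}$, and the supremum is at most a constant
times the norm. Conversely, suppose the supremum is at most $1$, and put
$g_B:=\int g\psi_B$. If $a$ is supported in $B$, then Lemma \ref{l:glue} gives
$$\Big|\int a(g-g_B)\Big|=\Big|\int g\Big(a-\psi_B\int a\Big)\Big|
\ls\lambda(B)^\alpha[a]_{B,\rho}.$$
This is the first inequality of Definition \ref{d:camp}. The second follows from
$N_q(\psi_B-\psi_S)\ls\lambda(S)^{1-p}\kappa(B,r_S)$. The last assertion follows from
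Proposition \ref{p:par}.
\end{proof}

\begin{proposition}\label{p:JN}
For $1\le s<\infty$, $\E^{\alpha,s}=\E^{\alpha,1}=:\E^\alpha$ with equivalent norms.
\end{proposition}

\begin{proof}
One inclusion is H\"older's inequality. Let $g\in\E^{\alpha,1}$ have norm less than $1$,
for $\rho=2$ and $\gamma=1$. Fix a ball $B_0$ and put $\Lambda:=\lambda(B_0)^\alpha$. Call
$B$ \emph{admissible} if $d(c_B,c_{B_0})+3r_B\le3r_{B_0}$. Let $L$ be a large constant
multiple of $\Lambda$. We claim that for each admissible $B$ there are admissible balls
$B_i$ with
$$|g-g_B|\le2L\ \text{ a.e. on }B\setminus\bigcup_iB_i,\qquad|g_{B_i}-g_B|\le2L,\qquad
\sum_i\mu(3B_i)\le\tfrac12\mu(3B).$$

For $x\in B$, let $B^k:=B(x,16^{-k}r_B)$. If $B^k$ is doubling, the average of
$|g-g_{B^k}|$ over it is $\ls\Lambda$. So, for almost every $x\in B$ with
$|g(x)-g_B|>2L$, there is a least $k\ge1$ such that $P_x:=B^k$ is doubling and
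$|g_{P_x}-g_B|>L$. Let $l$ be the largest index in $[1,k)$ for which $B^l$ is doubling,
or $l=0$ if there is none. Then $|g_{B^l}-g_B|\le L$. For $l\ge1$ this follows from
minimality, and for $l=0$ from comparing both balls with $2B$. For $l<j<k$ we have
$\theta(B^j)\le\frac12\theta(B^{j-1})$. Hence $\kappa(5P_x,r_{B^l})\ls1$, and so
$|g_{5P_x}-g_B|\le2L$.

By the $5r$-covering theorem there are disjoint $P_i$ among the $P_x$ such that the
balls $B_i:=5P_i$ cover all these points $x$. The $B_i$ are admissible. The average of
$|g-g_B|$ over $P_i$ is at least $L/2$, so
$$\sum_i\mu(3B_i)\le\beta_0\sum_i\mu(P_i)\le\frac{2\beta_0}L\int_{\frac32B}|g-g_B|
\ls\frac\Lambda L\,\mu(3B).$$
This proves the claim. Iterating it gives
$\mu(\{x\in B_0:|g-g_{B_0}|>2nL\})\le2^{-n}\mu(3B_0)$. Thus $g\in\E^{\alpha,s}$ with
$\rho=3$, and Proposition \ref{p:pair} finishes the proof.
\end{proof}

\begin{definition}\label{d:hat}
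For $1\le q\le\infty$, the space $\Ha q$ consists of the functionals $f=\sum_ib_i$ in
$(\E^{\alpha,q'})^*$, where the $b_i$ are $q$-blocks and $\sum_i\sz{b_i}^p<\infty$. We put
$\|f\|^p_{\Ha q}:=\inf\sum_i\sz{b_i}^p$.
\end{definition}

For $q>1$ the ambient space is $(\E^\alpha)^*$, as in \cite{FLYY}. For $q=1$ the blocks are
only integrable, so we must pair them with $\E^{\alpha,\infty}$.

\begin{theorem}\label{t:dual}
Let $0<p<1$. The space $\Ha q$ is independent of $\rho$ and $\gamma$ for
$1\le q\le\infty$. Its dual is $\E^\alpha$ if $1<q<\infty$, and $\E^{\alpha,\infty}$ if $q=1$.
\end{theorem}

\begin{proof}
The independence follows from Propositions \ref{p:par} and \ref{p:pair}. By the latter,
each $g\in\E^{\alpha,q'}$ defines a functional on $\Ha q$ of norm
$\ls\|g\|_{\E^{\alpha,q'}}$. Conversely, let $\ell$ be a bounded functional and
$q<\infty$. By \eqref{e:triv}, $\ell$ is $L^q$-bounded on the elements of $\F^q$ supported
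in a fixed ball. There it is represented by an $L^{q'}$ function, unique up to a
constant. Exhausting $\X$ by balls, we get $g\in L^{q'}_{\rm loc}$ with $\ell(f)=\int fg$
on $\F^q$. Proposition \ref{p:pair} gives $\|g\|_{\E^{\alpha,q'}}\ls\|\ell\|$, and $\F^q$
is dense in $\Ha q$. Now use Proposition \ref{p:JN}.
\end{proof}

\section{Molecular Hardy Spaces $\Tm q$ and $\Hm q$}\label{s:mol}

This section shows that molecular blocks can be expanded into atomic blocks.

\begin{definition}
Let $\epsilon>0$, $U_0(B):=\rho^2B$, and $U_k(B):=\rho^{k+2}B\setminus\rho^{k-2}B$ for
$k\ge1$. A \emph{molecular block} on $B$ is a function
$b=\sum_{k\ge0}\sum_{j=1}^{M_k}\xi_{k,j}e_{k,j}$ with $\int b=0$ and
$\szm b^p:=\sum_{k,j}|\xi_{k,j}|^p<\infty$. Here $M_k$ is finite and is the same for all
$k\ge1$, the function $e_{k,j}$ is supported in a ball $Q_{k,j}\subset U_k(B)$, and
$$\|e_{k,j}\|_q\le\rho^{-k\epsilon}\mu(\rho Q_{k,j})^{-1/q'}\lambda(\rho^{k+2}B)^{-\alpha}
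\big[\K_{Q_{k,j},\rho^{k+2}B}\big]^{-\gamma}.$$
The spaces $\Tm q$ and $\Hm q$ are obtained by using molecular blocks in Definitions
\ref{d:block} and \ref{d:hat}. For $\Tm q$, the series defining each block is required to
converge in $L^2$.
\end{definition}

A $q$-block is a molecular block with only the terms $k=0$, and $\szm b\ls\sz b$. The
next lemma gives the converse direction. It also shows that molecular blocks act on
$\E^{\alpha,q'}$.

\begin{lemma}\label{l:series}
Let $\omega>1$, $1<\sigma\le2$, $\epsilon>0$, $A\ge1$ and $B_k:=\omega^kB_0$. For $k\ge0$,
let $u_k=\sum_ja_{k,j}$ be a finite sum, with $a_{k,j}$ supported in
$Q_{k,j}\prec_AB_k$ and
\begin{equation}\label{e:series}
\lambda(B_k)^{1-p}\sum_j\kappa(Q_{k,j},r_{B_k})[a_{k,j}]^p_{Q_{k,j},\sigma}
\le\omega^{-k\epsilon p}M^p .
\end{equation}
Then $u:=\sum_ku_k$ converges in $L^1$. If $\int u=0$, there are $c_k\in\F^q$ with
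$\sum_kN_q(c_k)\ls M^p$ and $\int ug=\sum_k\int c_kg$ for every $g\in\E^{\alpha,q'}$.
\end{lemma}

\begin{proof}
By \eqref{e:series}, $\|u_k\|_1\le\omega^{-k\epsilon}\lambda(B_k)^{-\alpha}M$. Up to a
constant, the same bound holds for $m_k:=\sum_{l\ge k}\int u_l$, and $m_0=0$. Let
$\psi_k:=\psi_{2AB_k}$. If $\mu(2AB_k)=0$, then $m_{k+1}=0$ and we set $\psi_k:=0$. Put
$$c_k:=u_k-m_k\psi_{k-1}+m_{k+1}\psi_k .$$
Then $\int c_k=0$, and Lemma \ref{l:glue} gives $N_q(c_k)\ls\omega^{-k\epsilon p}M^p$.
Moreover,
\begin{equation}\label{e:tail}
u-\sum_{k\le n}c_k=\sum_{k>n}u_k-m_{n+1}\psi_n .
\end{equation}
Let $g\in\E^{\alpha,q'}$, with parameters $\rho=\sigma$ and $\gamma=1$. Comparing with a
fixed ball gives $|g_{2AB_k}|\le C(k+1)^{1/p}\lambda(B_k)^\alpha$, where $C$ depends on
$g$ and $B_0$. For $a$ supported in $Q\prec_AB_k$, write
$g=(g-g_Q)+(g_Q-g_{2AB_k})+g_{2AB_k}$ to get
$$\int|ag|\le C(k+1)^{1/p}\lambda(B_k)^\alpha\kappa(Q,r_{B_k})^{1/p}[a]_{Q,\sigma}.$$
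The same argument applies to $\psi_k$. Hence
$\int|u_kg|+|m_{k+1}|\int\psi_k|g|\le C(k+1)^{1/p}\omega^{-k\epsilon}M$. So $ug\in L^1$,
and the integral of \eqref{e:tail} against $g$ tends to zero.
\end{proof}

A molecular block on $B$ satisfies \eqref{e:series} with $B_0=\rho^2B$, $\omega=\rho$,
$A=2$, $\sigma=\min\{\rho,2\}$ and $M\sim\szm b$. This proves the following theorem.

\begin{theorem}\label{t:mol}
For $0<p<1$ and $1\le q\le\infty$, $\Hm q=\Ha q$ with equivalent quasi-norms, for all
$\rho$, $\gamma$ and $\epsilon$.
\end{theorem}

\begin{lemma}\label{l:dense}
For $1\le q\le\infty$, $\F^q\cap L^2$ is dense in $\Ta q$ and in $\Tm q$.
\end{lemma}

\begin{proof}
Finite sums of blocks are dense in both spaces. So it suffices to approximate one
molecular block $b\in L^2$ on a ball $B$. In the notation above,
$\sum_{k\le n}c_k\in\F^q\cap L^2$. Fix $k_0$ with $\rho^{k_0}\ge12$. The remainder
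\eqref{e:tail} is a molecular block on $B':=\rho^{n+k_0}B$. Indeed,
$U_k(B')=U_{k+n+k_0}(B)$ for $k\ge1$, and we assign $m_{n+1}\psi_n$ and the terms of $u_k$,
$n<k\le n+k_0$, to $U_0(B')$. The $p$th power of its size is
$\ls\sum_{k>n}\sum_j|\xi_{k,j}|^p+\rho^{-n\epsilon p}\szm b^p$, which tends to zero.
\end{proof}

\section{Relation between $\widetilde H^{p,q}$ and $\widehat H^{p,q}$}\label{s:main}

This section proves the main theorem. We write $\D'$ for the space of linear
functionals on $\D$.

\begin{theorem}\label{t:main}
Let $(\X,d,\mu)$ be any non-homogeneous metric measure space,
$\nu/(\nu+1)\le p<1$ and $1\le q<\infty$. The identity map of $\F^q\cap L^2$ extends to
isomorphisms
$$\Ta q=\Tm q=\Ha q=\Hm q=:H^{p,q}(\mu).$$
This space is independent of $\rho,\gamma,\epsilon$ and embeds injectively in $\D'$.
Moreover, $\|f\|^p_{\Ha q}=N_q(f)$ for all $f\in\F^q$.
\end{theorem}

Fix such $p$ and $q$, and write $N:=N_q$. The condition on $p$ says that
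$\nu\alpha\le1$. Hence
\begin{equation}\label{e:growth}
\lambda(x,R)^\alpha\ls\frac Rr\,\lambda(x,r)^\alpha\qquad(r\le R).
\end{equation}
We need two lemmas. The first localizes in space, and the second removes small scales.

\begin{lemma}\label{l:loc}
Let $W$ be a ball of radius $R$ and positive measure. Let $\phi$ vanish off $W$, with
$|\phi|\le1$ and Lipschitz constant at most $A/R$. Then, for $f\in\F^q$,
\begin{equation}\label{e:moment}
\Big|\int f\phi\Big|\ls\lambda(W)^{-\alpha}N(f)^{1/p},\qquad
N\Big(\phi f-\psi_W\int f\phi\Big)\ls N(f).
\end{equation}
In particular, $\D\subset\E^{\alpha,q'}$.
\end{lemma}

\begin{proof}
It suffices to treat a non-zero block $b=a_1+a_2$ of size $1$ on a ball $B$ meeting $W$.
Put $m:=\int b\phi$.

\emph{Case (i): $r_B\le R$.} By cancellation and \eqref{e:growth},
$|m|\ls(r_B/R)\lambda(B)^{-\alpha}\ls\lambda(W)^{-\alpha}$. Lemma \ref{l:glue} gives
$N(\phi b-m\psi_B)\ls1$. Let $2^Jr_B\le R<2^{J+1}r_B$. Telescoping through
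$\psi_B,\psi_{2B},\dots,\psi_{2^JB},\psi_W$ and using Lemma \ref{l:glue} at each step, we get
$$N(\psi_B-\psi_W)\ls\sum_{j=0}^J\lambda(2^jB)^{1-p}
\ls\lambda(B)^{1-p}\sum_{j=0}^J2^{jp}\ls\lambda(B)^{1-p}(R/r_B)^p .$$
Thus $N(m\psi_B-m\psi_W)\ls1$.

\emph{Case (ii): $r_B>R$.} Now $\lambda(W)\ls\lambda(B)$, so $|m|\ls\lambda(W)^{-\alpha}$.
Cover $Q_j\cap W$ by boundedly many balls $Q$ centred in this set, of radius
$\frac12\min\{r_{Q_j},R\}$. Then $Q\prec_1W$, $2Q\subset2Q_j$ and
$\kappa(Q,R)\ls\kappa(Q_j,r_B)$. Split $\phi a_j$ along these balls. Lemma \ref{l:glue},
applied in $W$, and \eqref{e:block} give $N(\phi b-m\psi_W)\ls1$.

The last assertion follows from Proposition \ref{p:pair}.
\end{proof}

\begin{lemma}\label{l:approx}
For $t>0$ there are operators $S_tf=\sum_i\eta_i\int f\phi_i$ on $\F^q$ such that
$$\sup_{t>0}N(S_tf)\ls N(f),\qquad\limsup_{t\to0}N(f-S_tf)\le\tfrac12N(f).$$
Here $\phi_i\in\D$, the $\eta_i$ are bounded with bounded support, and all but finitely
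many $\phi_i$ vanish on any given bounded set.
\end{lemma}

\begin{proof}
Let $\{x_i\}$ be a maximal $t$-separated set, $W_i:=B(x_i,2t)$,
$\zeta_i:=(2t-d(\cdot,x_i))_+$ and $\phi_i:=\zeta_i/\sum_l\zeta_l$. The $\phi_i$ form a
partition of unity with Lipschitz constants $\ls1/t$. Put $m_i:=\int\phi_i$, and discard
the indices with $m_i=0$. Let $\beta>1$ be a constant to be chosen. Call $i$ \emph{good}
if $\mu(2W_i)\le\beta m_i$, and \emph{bad} otherwise. Put
$$\eta_i:=\phi_i/m_i\ \text{ for good }i,\qquad\eta_i:=\psi_{W_i}\ \text{ for bad }i .$$
In both cases $\int\eta_i=1$, and $\eta_i$ is supported in a ball $E_i\subset3W_i$ with
$\kappa(E_i,t)\ls1$ and $[\eta_i]_{E_i}\ls\beta$. By \eqref{e:psi},
$\|\eta_i\|_q\ls m_i^{-1/q'}$. Throughout this proof, implicit constants are independent
of $\beta$. By H\"older's inequality,
\begin{equation}\label{e:Lq}
\Big\|\eta_i\int f\phi_i\Big\|_q^q\ls\int|f|^q\phi_i .
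\end{equation}
The balls $3W_i$ have bounded overlap, so $\|S_tf\|_q\ls\|f\|_q$ for all $f\in L^q$. The
operator $S_t$ preserves integrals of boundedly supported functions and enlarges
supports by at most $8t$.

\emph{Step 1: the uniform bound.} Let $b=a_1+a_2$ be a block of size $1$ on $B$. If
$r_B\le t$, then $S_tb$ has boundedly many terms. By \eqref{e:moment}, their coefficients
are $\ls\lambda(c_B,t)^{-\alpha}$. Lemma \ref{l:glue}, applied in $B(c_B,t)$, gives
$N(S_tb)\ls\beta^p$.

Now let $r_B>t$. If $r_{Q_j}\ge32t$, then $S_ta_j$ is supported in $\frac54Q_j$, and
$[S_ta_j]_{\frac54Q_j,\,8/5}\ls[a_j]_{Q_j}$. If $r_{Q_j}<32t$, then $S_ta_j$ has boundedly
many terms. Their coefficients are at most $[a_j]_{Q_j}$, and the corresponding balls satisfy
$$\kappa(E_i,r_B)\ls\kappa(E_i,2t)+\kappa(W_i,r_B)\ls\kappa(Q_j,r_B).$$
Lemma \ref{l:glue} with $\sigma=8/5$ and \eqref{e:block} again give $N(S_tb)\ls\beta^p$.

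\emph{Step 2: approximation in $L^q$.} We claim that
\begin{equation}\label{e:beta}
\limsup_{t\to0}\|f-S_tf\|_q\ls\beta^{-1/q}\|f\|_q\qquad(f\in L^q).
\end{equation}
By density we may take $f\in\D$. Write $f-S_tf=\sum_i(f\phi_i-\eta_i\int f\phi_i)$. A good
term is bounded by $4t\operatorname{Lip}(f)\phi_i$, so the sum of the good terms tends to
zero in $L^q$. By \eqref{e:Lq}, the $q$th power of the norm of the sum of the bad terms is
$$\ls\sum_{i\ {\rm bad}}\int|f|^q\phi_i\le\frac1\beta\sum_i\mu(2W_i)\sup_{W_i}|f|^q .$$
As $t\to0$, the upper limit of the last sum is $\ls\|f\|_q^q$, by uniform continuity and
bounded overlap. This proves \eqref{e:beta}.

\emph{Step 3: the choice of $\beta$.} For a fixed block $b$ and small $t$, the function
$a_j-S_ta_j$ is supported in $\frac54Q_j$. Lemma \ref{l:glue}, \eqref{e:beta} and
\eqref{e:block} give $\limsup_{t\to0}N(b-S_tb)\ls\beta^{-p/q}\sz b^p$. Fix $\beta$ so large
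that this upper limit is at most $\frac12\sz b^p$. The lemma follows by summing over
finite decompositions of $f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Let $\mathcal H$ be the completion of $\F^q$ in the quasi-norm $N^{1/p}$. By Proposition
\ref{p:par}, it does not depend on $\rho$ and $\gamma$. By \eqref{e:moment}, the pairing
with $\phi\in\D$ extends continuously to $\mathcal H$.

\emph{Step 1: $\mathcal H$ embeds injectively in $\D'$.} Fix $x_0\in\X$. For large $k$, put
$$W^k:=B(x_0,2k),\qquad\chi_k:=\min\{1,(2-d(\cdot,x_0)/k)_+\},\qquad
V_kf:=S_{1/k}\Big(\chi_kf-\psi_{W^k}\int f\chi_k\Big).$$
By Lemmas \ref{l:loc} and \ref{l:approx}, the $V_k$ extend to uniformly bounded operators
on $\mathcal H$. For $f\in\F^q$ and large $k$ we have $V_kf=S_{1/k}f$. So, by density,
\begin{equation}\label{e:half}
\limsup_{k\to\infty}\|F-V_kF\|_{\mathcal H}^p\le\tfrac12\|F\|_{\mathcal H}^p
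\qquad(F\in\mathcal H).
\end{equation}
On the other hand, $V_kf$ is a sum of the form $\sum_i\eta_i\int f\varphi_i$ over a finite
set depending only on $k$, where $\varphi_i:=\chi_k(\phi_i-\int\psi_{W^k}\phi_i)\in\D$.
Suppose that $F$ annihilates $\D$, and let $f_n\in\F^q$ tend to $F$. As $n\to\infty$,
$V_kf_n\to0$ in $L^q$, with supports in a fixed ball. By \eqref{e:triv}, $V_kF=0$. Then
\eqref{e:half} forces $F=0$.

\emph{Step 2: $\mathcal H=\Ha q=\Hm q$.} Every series of blocks with
$\sum\sz{b_i}^p<\infty$ converges in $\mathcal H$. Every $F\in\mathcal H$ is the sum of such a
series with $\sum\sz{b_i}^p$ arbitrarily close to $\|F\|_{\mathcal H}^p$. So the natural map
$\mathcal H\to\Ha q$ is onto, and $\Ha q$ carries the quotient quasi-norm. Since
$\D\subset\E^{\alpha,q'}$, Step 1 shows that this map is injective. It is therefore an
isometry. Theorem \ref{t:mol} gives the equality with $\Hm q$.

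\emph{Step 3: $\mathcal H=\Ta q=\Tm q$.} Let $f\in\F^q\cap L^2$, and let $f=\sum_ib_i$ in
$L^2$, where the $b_i$ are molecular blocks. By Lemma \ref{l:series}, there is
$F\in\mathcal H$ with $\|F\|_{\mathcal H}^p\ls\sum_i\szm{b_i}^p$ and
$\langle F,\phi\rangle=\int f\phi$ for all $\phi\in\D$. By Step 1, $F=f$. Hence
$$N(f)\ls\|f\|_{\Tm q}^p\ls\|f\|^p_{\Ta q}.$$
We also have $\|f\|^p_{\Ta q}\le N(f)$. For $q\ge2$ this is clear. For $q<2$, take a finite
decomposition $f=\sum_ib_i$. In each $b_i$, replace $a_1$ and $a_2$ by bounded functions that
are close to them in $L^q$, are supported in the same balls, and have the same integrals.
This gives bounded blocks $b_i'$ of almost the same size. The function $f-\sum_ib_i'$ lies
in $L^2$ and is a block of arbitrarily small size. This proves the inequality.

The three quasi-norms are thus equivalent on $\F^q\cap L^2$. This subspace is dense in
all three spaces, by \eqref{e:triv} and Lemma \ref{l:dense}.
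\end{proof}

\begin{remark}\label{r:sharp}
(i) The range of $p$ is sharp. For Lebesgue measure on $\R^D$ we have $\nu=D$. If
$p<D/(D+1)$, then by the Campanato--Meyers theorem every $g\in\E^\alpha$ is H\"older
continuous of order $D\alpha>1$, hence constant. So $\Ha q=\{0\}$. But $\Ta q\ne\{0\}$,
since $\|f\|_p\le\|f\|_{\Ta q}$ on $\F^q\cap L^2$.

(ii) For $q=\infty$, the last assertion of the theorem fails already on $\R^D$ \cite{Bo}.
We do not know whether $\Ta\infty=\Ha\infty$ on every non-homogeneous space. Theorem
\ref{t:pack} proves it under a packing condition.
\end{remark}

\section{Boundedness of Calder\'on--Zygmund Operators}\label{s:CZ}

This section characterizes the Calder\'on--Zygmund operators that preserve $H^{p,q}(\mu)$.

\begin{definition}
Let $0<\delta\le1$. An $L^2$-bounded linear operator $T$ is a \emph{Calder\'on--Zygmund
operator} if $Tf(x)=\int K(x,y)f(y)\,d\mu(y)$ off the support of $f$, for every bounded $f$
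with bounded support. The kernel is required to satisfy $|K(x,y)|\ls1/\lambda(x,d(x,y))$ and
$$|K(x,y)-K(\tilde x,y)|+|K(y,x)-K(y,\tilde x)|
\ls\frac{d(x,\tilde x)^\delta}{d(x,y)^\delta\lambda(x,d(x,y))}
\quad\text{if }d(x,y)\ge c_Kd(x,\tilde x).$$
We write $T^*1=0$ if $\int Th=0$ for all $h\in\F^\infty$.
\end{definition}

Such an operator is bounded on $L^q$ for $1<q<\infty$; see \cite{HLYY} or
\cite[Lemma 4.7]{FLYY}. By density, the kernel representation holds for boundedly
supported $f\in L^q$ at positive distance from the support.

\begin{theorem}\label{t:CZ}
Let $T$ be a Calder\'on--Zygmund operator, $\nu/(\nu+\delta)<p<1$ and $1<q<\infty$. Then
$T|_{\F^q}$ extends to a bounded operator on $H^{p,q}(\mu)$ if and only if $T^*1=0$.
\end{theorem}

\begin{proof}
Let $b=a_1+a_2$ be a block on $B$ of size $1$, with $\rho=4$ and $\gamma=2$. Put
$A:=\max\{c_K,5\}$ and $B_k:=2^kAB$. Let $u_0:=\chi_{B_0}Tb$, and
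$u_k:=\chi_{B_k\setminus B_{k-1}}Tb$ for $k\ge1$. We check \eqref{e:series} with
$\omega=\sigma=2$, $M\sim1$ and $\epsilon:=\delta-\nu\alpha>0$.

For $k\ge1$, cancellation and the smoothness of $K$ give
$|u_k|\ls2^{-k\delta}\|b\|_1/\lambda(B_k)$. Hence
$$[u_k]_{B_k}\ls2^{-k\delta}\lambda(B)^{-\alpha}\ls2^{-k\epsilon}\lambda(B_k)^{-\alpha}.$$
For $k=0$, fix $j$ and write $a=a_j$ and $Q=Q_j$. Let $L$ be the least integer with
$2^{L+1}r_Q\ge(A+1)r_B$. Then $\chi_{B_0}Ta=\sum_{l=0}^Lv_l$, where $v_0:=\chi_{2Q}Ta$, and
$v_l$ is the restriction of $Ta$ to $B_0\cap(2^{l+1}Q\setminus2^lQ)$ for $l\ge1$. The
$L^q$-boundedness of $T$ and the size of $K$ give
$$[v_0]_{2Q}\ls[a]_{Q,4},\qquad[v_l]_{2^{l+1}Q}\ls\theta(2^{l+2}Q)\|a\|_1\quad(l\ge1).$$
We have $\kappa(2^{l+1}Q,r_{B_0})\ls\kappa(Q,r_B)$ and
$\sum_{l\le L}\theta(2^{l+2}Q)^p\ls\kappa(Q,r_B)$. Therefore, by \eqref{e:block},
$$\sum_{l=0}^L\kappa(2^{l+1}Q,r_{B_0})[v_l]^p_{2^{l+1}Q}
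\ls\kappa(Q,r_B)^2[a]^p_{Q,4}\ls\lambda(B)^{p-1}.$$
This proves \eqref{e:series}. In particular, $\|Tf\|_1\le C_B\|f\|_q$ for $f\in\F^q$
supported in $B$.

Suppose that $T^*1=0$. By the last estimate and density, $\int Tb=0$. Lemma
\ref{l:series} shows that $Tb\in H^{p,q}(\mu)$, with quasi-norm $\ls1$. So
$\|Tf\|^p_{H^{p,q}(\mu)}\ls N_q(f)$ for $f\in\F^q$. By Theorem \ref{t:main},
$N_q(f)\sim\|f\|^p_{H^{p,q}(\mu)}$, and $T$ extends by density.

Conversely, let $\chi_k$ be as in the proof of Theorem \ref{t:main}. By \eqref{e:moment},
the functionals $\langle\cdot,\chi_k\rangle$ are uniformly bounded on $H^{p,q}(\mu)$. They
tend to zero on $\F^q$, hence on the whole space. If $h\in\F^\infty$ and
$Th\in H^{p,q}(\mu)$, then $\int Th=\lim_k\int\chi_kTh=0$.
\end{proof}

\section{Relations between $H^{p,q_1}(\mu)$ and $H^{p,q_2}(\mu)$}\label{s:q}

This section examines the remaining parameter. If $q_1<q_2$, then every $q_2$-block is a
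$q_1$-block of the same size. So, for $p\ge\nu/(\nu+1)$, we have
$\Ha{q_2}\subset\Ha{q_1}$ inside $\D'$. We first show that this inclusion can be strict.

\begin{theorem}\label{t:dep}
Suppose that $\lim_{r\to0}\theta(x,r)=0$ for all $x$ in a Borel set $Z$ of positive measure.
Then there are $f_\varepsilon\in\F^\infty$, $0<\varepsilon<1/2$, such that
$$N_q(f_\varepsilon)^{1/p}\sim\|f_\varepsilon\|_{\Ta q}\sim\varepsilon^{1/q}
\qquad(1\le q\le\infty),$$
with constants independent of $\varepsilon$. If $p\ge\nu/(\nu+1)$, then
$\Ha{q_2}\subsetneq\Ha{q_1}$ whenever $1\le q_1<q_2\le\infty$.
\end{theorem}

\begin{proof}
We may assume that $Z$ is bounded. Its points have measure zero, so $\mu$ is non-atomic
on $Z$. Put $\eta:=\varepsilon^{1/(1-p)}$. Let $Z_n$ be the intersection of $Z$ with the closure of
$$\{x\in Z:\ \theta(x,r)\le\eta\text{ for all }r\le1/n\}.$$
These sets increase to $Z$. Fix $n$ with $\mu(Z_n)\ge\mu(Z)/2$, and put $s:=1/(2n)$. An
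open ball $Q$ that meets $Z_n$ also meets the displayed set. So $\theta(Q)\ls\eta$ if, in
addition, $r_Q\le s$.

Partition $Z_n$ into finitely many Borel sets $P$ of diameter at most $s$. Choose
$E\subset Z_n$ with $\mu(E\cap P)=\varepsilon\mu(P)$ for each $P$. Then
$\mu(E\cap Q)\le\varepsilon\mu(2Q)$ for every ball $Q$ with $r_Q>s$.

Let $a$ be supported in a ball $Q$ that meets $E$. H\"older's inequality gives
$$\int_E|a|^p\le
\begin{cases}
\|a\|_q^p\,\mu(E\cap Q)^{1-p/q}\le\varepsilon^{1-p/q}\mu(2Q)^{1-p}[a]_Q^p,&r_Q>s,\\[2pt]
\|a\|_1^p\,\mu(Q)^{1-p}\ls\varepsilon\,\lambda(Q)^{1-p}[a]_Q^p,&r_Q\le s.
\end{cases}$$
By \eqref{e:block} and Proposition \ref{p:par}, every $q$-block satisfies
$\int_E|b|^p\ls\varepsilon^{1-p/q}\sz b^p$. Summing over a decomposition, and using
Fatou's lemma if it is infinite, we obtain
$$\int_E|f|^p\ls\varepsilon^{1-p/q}\min\big\{N_q(f),\|f\|^p_{\Ta q}\big\}\qquad(f\in\F^\infty).$$
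Take $f_\varepsilon:=\chi_E-\varepsilon\chi_{Z_n}$. Then $\int f_\varepsilon=0$ and
$\int_E|f_\varepsilon|^p\sim\varepsilon$, which gives the lower bounds. For the upper
bounds, view $f_\varepsilon$ as a single block on a fixed ball and use
$\|f_\varepsilon\|_q\ls\varepsilon^{1/q}$.

If $q_2<\infty$, Theorem \ref{t:main} and the open mapping theorem now show that the
inclusion is strict. If $q_2=\infty$, insert an intermediate exponent.
\end{proof}

\begin{remark}
The theorem applies to Lebesgue measure on $[0,1]^2$ with $\lambda(x,r)=2r$, which is
even doubling. By Theorem \ref{t:dual}, the distinct spaces $H^{p,q}(\mu)$, $1<q<\infty$,
all have the same dual.
\end{remark}

In the opposite direction, we say that $\lambda$ satisfies the \emph{packing condition} if
\begin{equation}\label{e:pack}
\sum_j\lambda(Q_j)\ls\lambda(B)\quad\text{for all pairwise disjoint balls }Q_j\subset B .
\end{equation}
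This holds if $\lambda(B)$ is the measure of $B$ for some doubling measure on $\X$. The
measure $\mu$ itself need not be doubling or weakly doubling.

\begin{theorem}\label{t:pack}
Assume \eqref{e:pack}. For $0<p<1$, the space $\Ha q$ is independent of
$q\in(1,\infty]$. If $p\ge\nu/(\nu+1)$, it also coincides with $\Ta q$, $\Tm q$ and $\Hm q$
for all $q\in(1,\infty]$.
\end{theorem}

We use the dyadic cubes of \cite[Theorem 2.2]{HK}. They form nested Borel partitions of
$\X$, one for each generation $k\in\mathbb Z$. A cube $P$ of generation $k$ has a ball
$B_P$ of radius $r_P=2\cdot12^{-k}$ with $\frac16B_P\subset P\subset B_P$. Cubes are
labelled by their generation. We write $\widehat P$ for the parent of $P$, and
$P'\le P$ if $P'$ equals $P$ or descends from it.

\begin{lemma}\label{l:CZdec}
Assume \eqref{e:pack} and let $1<q<\infty$. Let $0\ne a\in L^q$ be supported in a cube
$P_0$, and put $B_0:=B_{P_0}$. For any $\rho$ and $\gamma$, there are $\infty$-blocks $b_i$ with
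$$a-\psi_{2B_0}\int a=\sum_ib_i\ \text{ in }(\E^\alpha)^*,\qquad
\sum_i\sz{b_i}^p\ls\lambda(B_0)^{1-p}[a]_{B_0}^p .$$
If $q>2$, the series also converges in $L^2$.
\end{lemma}

\begin{proof}
\emph{Step 1: stopping cubes.} Put $\Lambda_k:=2^k\|a\|_q\,\mu(2B_0)^{-1/q}$ and
$\cS_0:=\{P_0\}$. For $k\ge1$, let $\cS_k$ consist of the maximal cubes $P\le P_0$ with
$\int_P|a|^q>\Lambda_k^q\mu(2B_P)$. Note that $P_0\notin\cS_k$. Let $\Omega_k$ be the union
of $\cS_k$. Then $\sum_{P\in\cS_k}\mu(2B_P)\le2^{-kq}\mu(2B_0)$. So, by H\"older's
inequality, the numbers $w_P^k:=\Lambda_k\mu(2B_P)+\int_P|a|$ satisfy
\begin{equation}\label{e:w}
\sum_{P\in\cS_k}w_P^k\ls2^{k(1-q)}[a]_{B_0}.
\end{equation}
If $R\le P_0$ is a strict ancestor of a cube of $\cS_k$, then
\begin{equation}\label{e:anc}
\int_R|a|\le\Lambda_k\mu(2B_R).
\end{equation}
For a small ball $B$, the set $(B\cap P_0)\setminus\Omega_k$ is covered by boundedly many
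cubes $R\le P_0$ with $r_B/12<r_R\le r_B$, none of which satisfies the stopping inequality.
Hence $\int_{B\setminus\Omega_k}|a|^q\ls\Lambda_k^q\mu(4B)$. By the differentiation theorem,
$|a|\ls\Lambda_k$ almost everywhere off $\Omega_k$.

\emph{Step 2: correcting the integrals.} Fix $k\ge1$. For $P\in\cS_k$, let
$D_P:=D_{2B_{\widehat P}}$ and $m_P:=\int_Pa$. By \eqref{e:anc} and Lemma \ref{l:anchor},
\begin{equation}\label{e:mP}
|m_P|\ls\Lambda_k\frac{r_{D_P}}{r_{\widehat P}}\,\mu(D_P)\ls\Lambda_k\mu(D_P).
\end{equation}
Fix $P$, and let $s$ be the radius of $D_P$. We claim that
\begin{equation}\label{e:carl}
\sum\{|m_{P'}|:\ P'\in\cS_k,\ D_{P'}\cap D_P\ne\emptyset,\ r_{D_{P'}}\le s\}
\le C_1\Lambda_k\mu(D_P).
\end{equation}
Consider first the $P'$ with $r_{\widehat{P'}}>s$. There are boundedly many in each
generation. By \eqref{e:mP}, each has
$|m_{P'}|\ls\Lambda_k(s/r_{\widehat{P'}})\mu(3D_P)$, and these bounds sum geometrically.
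For each remaining $P'$, let $R$ be the largest cube with $\widehat{P'}\le R\le P_0$ and
$r_R\le s$. There are boundedly many such $R$, and $2B_R\subset10D_P$. Since the $P'$ are
disjoint, \eqref{e:anc} bounds their contribution by $C\Lambda_k\mu(10D_P)$. This proves
\eqref{e:carl}.

We now find functions $v_P$ with
\begin{equation}\label{e:v}
0\le v_P\le\frac{2\chi_{D_P}}{\mu(D_P)},\qquad\int v_P=1,\qquad
\sum_{P\in\cS_k}|m_P|v_P\ls\Lambda_k .
\end{equation}
For a finite subfamily of $\cS_k$, proceed in order of increasing $r_{D_P}$. Let $F_P$ be
the part of $D_P$ where the sum of the earlier terms $|m_{P'}|v_{P'}$ is at most
$2C_1\Lambda_k$. By \eqref{e:carl}, $\mu(F_P)\ge\mu(D_P)/2$. Put
$v_P:=\chi_{F_P}/\mu(F_P)$. Then \eqref{e:v} follows from \eqref{e:mP}, by considering at
each point the last $F_P$ that contains it. For the whole family, take weak $L^2$ limits
along a diagonal subsequence.

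Put $\varphi_P^k:=m_Pv_P$ for $k\ge1$, and $\varphi^0_{P_0}:=\psi_{2B_0}\int a$.

\emph{Step 3: the decomposition.} For $k\ge0$ and $P\in\cS_k$, put
$$c_P^k:=a\chi_{P\setminus\Omega_{k+1}}
+\sum_{P'\in\cS_{k+1},\,P'\le P}\varphi^{k+1}_{P'}-\varphi_P^k .$$
This function has integral zero. Let $G_P^k$ be the sum of the absolute values of its
terms. By Steps 1 and 2,
$$\sum_{P\in\cS_k}G^k_P\ls\Lambda_k,\qquad
\Big\|\sum_{P\in\cS_k}G_P^k\Big\|_1\ls2^{k(1-q)}[a]_{B_0}.$$
Thus $\sum_{k,P}G_P^k\in L^r$ for $1\le r<q$. By telescoping and dominated convergence,
$a-\varphi^0_{P_0}=\sum_{k,P}c_P^k$ in $L^r$, in any order, with supports in a fixed ball.
By Proposition \ref{p:JN}, the same identity holds when tested against $\E^\alpha$.

In $c_P^k$, group the first term with those $\varphi_{P'}^{k+1}$ for which
$r_{\widehat{P'}}\le r_P/12$. This gives a function supported in $\frac32B_P$ and bounded
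by $C\Lambda_k$. Boundedly many terms $\varphi$ remain. Each is supported in a ball $D$
with $\kappa(D,r_P)\ls1$ and $\|\varphi\|_\infty\mu(2D)\ls\int_P|a|$. Apply Lemma
\ref{l:glue} in $B_P$, with exponent $\infty$ and $\sigma=4/3$. It writes $c_P^k$ as a sum
of boundedly many $\infty$-blocks, each of size $\ls\lambda(B_P)^\alpha w_P^k$ and of $L^2$
norm $\ls\|G_P^k\|_2$.

The balls $\frac16B_P$, $P\in\cS_k$, are disjoint. By H\"older's inequality,
\eqref{e:pack} and \eqref{e:w},
$$\sum_{P\in\cS_k}\lambda(B_P)^{1-p}(w_P^k)^p
\le\Big(\sum_P\lambda(B_P)\Big)^{1-p}\Big(\sum_Pw_P^k\Big)^p
\ls2^{k(1-q)p}\lambda(B_0)^{1-p}[a]^p_{B_0}.$$
This is summable in $k$. If $q>2$, then $\|G_P^k\|_2\to0$ along any enumeration of the
pairs $(k,P)$. So the series of blocks, listed group by group, converges in $L^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:pack}]
Let $1<q<\infty$, and let $b=a_1+a_2$ be a $q$-block on $B$. Split $a_j$ into its non-zero
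restrictions $a$ to the cubes $P_0$ with $r_{Q_j}/36<r_{P_0}\le r_{Q_j}/3$. There are
boundedly many, and $2B_{P_0}\subset2Q_j$. Apply Lemma \ref{l:CZdec} to each $a$. What
remains of $b$ is the sum of the functions $\psi_{2B_{P_0}}\int a$. By Lemma \ref{l:glue}
and \eqref{e:block}, this sum has $N_\infty\ls\sz b^p$. So $b$ is a sum of $\infty$-blocks
$b_i$ with $\sum\sz{b_i}^p\ls\sz b^p$, and the series converges in $L^2$ if $q>2$. This
proves $\Ha q=\Ha\infty$.

Now let $p\ge\nu/(\nu+1)$. By Theorems \ref{t:mol} and \ref{t:main}, only $\Ta\infty$ and
$\Tm\infty$ remain to be identified. For $f\in\F^\infty$, the case $q=4$ of the above and
Theorem \ref{t:main} give
$$\|f\|^p_{\Ta\infty}\ls N_4(f)\ls\|f\|^p_{\Tm4}\le\|f\|^p_{\Tm\infty}\ls\|f\|^p_{\Ta\infty}.$$
By Lemma \ref{l:dense} and \eqref{e:triv}, $\F^\infty$ is dense in $\Ta\infty$, $\Tm\infty$ and
$H^{p,4}(\mu)$. Hence these spaces coincide.
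\end{proof}

\begin{corollary}\label{c:final}
{\rm(i)} Let $\mu\ne0$ be an absolutely continuous measure on $\R^D$, dominated by
$\lambda(x,r)=C_0r^n$ with $0<n\le D$. Let $n/(n+1)\le p<1$. The spaces $\Ha q$,
$1<q\le\infty$, all coincide if $n=D$, and are pairwise distinct if $n<D$.

{\rm(ii)} Let $\mu$ be doubling, $\lambda(x,r)=\mu(B(x,r))$, $\nu/(\nu+1)\le p<1$ and
$1<q\le\infty$. Then $\Ta q$, $\Tm q$, $\Ha q$ and $\Hm q$ all coincide with the atomic
Hardy space $H^p_{\rm at}(\mu)$ of Coifman and Weiss.
\end{corollary}

\begin{proof}
(i) If $n=D$, then \eqref{e:pack} holds, and Theorem \ref{t:pack} applies. If $n<D$,
Lebesgue's differentiation theorem gives $\theta(x,r)\to0$ almost everywhere, and Theorem
\ref{t:dep} applies.

(ii) Here \eqref{e:pack} holds. By \cite[Theorem 9.4]{FLYY},
$\Ha q=H^p_{\rm at}(\mu)$ for doubling $\mu$ and $1<q\le\infty$. Now use Theorem \ref{t:pack}.
\end{proof}

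\begin{remark}
Part (ii) removes the reverse doubling condition, the assumption $\mu(\X)=\infty$ and the
restriction $q\le2$ from \cite[Theorem 10.10]{FLYY}. For general $\mu$ and $\lambda$,
Theorems \ref{t:dep} and \ref{t:pack} give a necessary condition and a sufficient condition
for independence of $q$. We have not found a single condition that is both.
\end{remark}

\end{document}
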